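# A Short Derivation of the Microscopic Dynamics of the Laser Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagarello and Sewell showed that, in the infinite size limit of the dissipative Dicke–Hepp–Lieb laser, each atom moves in a classical field produced by all the atoms together. We give a short, self-contained proof, based on the fact that the radiative coupling conserves the length of the total spin of each sublattice. It yields (a) the limiting local dynamics, with an explicit error bound and with no appeal to compactness or to a previously established macroscopic limit; and hence (b) the decorrelation of the atoms and the maximum entropy principle. We also show (c) that the pure phase hypothesis has to include the vanishing of the dispersions of the atomic macroscopic variables. The original proof uses this property, but the conditions listed there do not imply it.

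## I. Introduction

Hepp and Lieb$^{(1)}$ derived the onset of coherent radiation in the Dicke model$^{(2)}$ from its quantum dynamics. Alli and Sewell$^{(3)}$ (AS) recast the model as a quantum dynamical semigroup, and proved that its macroscopic variables obey classical equations when the number of atoms tends to infinity.

Bagarello and Sewell$^{(4)}$ (BS) then determined the motion of the individual atoms. Their main theorem, Proposition 4.2 of BS, states that the local observables evolve as if each atom were driven independently by the classical field. Its proof starts from the macroscopic limit theorem and the photon number bound of AS. Two lemmas convert the convergence of characteristic functions into mean square convergence. The Arzelà–Ascoli theorem, a diagonal argument and a uniqueness argument then identify the local limit.

Related models have since been treated by other means. Mori$^{(5)}$ used the BBGKY hierarchy for a single cavity mode. The work closest to ours is that of Carollo and Lesanovsky$^{(6)}$ (CL), who, following an idea of Pickl$^{(7)}$, applied Gronwall's lemma to the sum of the mean square deviations of the macroscopic variables. Their theorem concerns those variables only, in a Dicke model without atomic pumping or damping, though they remark that such processes can be included. The method was later applied to spin systems without radiation$^{(8,9)}$, and in Ref. 8 it also yields the local dynamics. CL differentiate each square separately. This produces cubic expressions in non-commuting spin and field operators, which have to be ordered and estimated in turn.

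We use essentially the functional of CL, but we do not take it apart. The atoms whose positions agree modulo the number of modes all see the same field operator, so the coupling commutes with the square of their total spin. The squared distance of that spin from its classical value differs from this conserved quantity by terms of degree at most one. Its commutator with the coupling is therefore found in one line, and no cubic terms arise. The use of such an invariant is familiar from the energy–Casimir method of classical stability theory$^{(10)}$.

The outcome is as follows.

(1) One elementary identity, used twice, proves the theorem of BS with an explicit error bound. It also gives the macroscopic limit for pure phases, which we do not assume.

(2) The decorrelation of the atoms and the entropy principle follow in a few lines.

(3) One hypothesis of BS needs correction. Their proof uses the vanishing of the initial dispersions of the atomic macroscopic variables, whereas they assume only that the initial state is primary and that the means converge. This is sufficient for spatially periodic states, but in general the conclusion can then fail. We assume the property that their proof uses, and we do not require primarity.

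Sections II and III describe the model and its classical equations. Section IV contains the whole proof of (1), and Sections V and VI that of (2). Section VII establishes (3), and Section VIII offers some closing remarks.

## II. The Model

The model is that of AS and BS.

**The Single Atom.** Its observables are the two-by-two matrices. We write $\sigma=(\sigma_x,\sigma_y,\sigma_z)$ for the Pauli matrices, and $v_\pm=\frac12(v_x\pm iv_y)$ for any three-component vector $v$. The free, pumped and damped motion has the generator given by $L_{at}I=0$ and

$$L_{at}\sigma_\pm=-(\gamma_1\mp i\epsilon)\sigma_\pm,\qquad L_{at}\sigma_z=-\gamma_2(\sigma_z-\eta I).\tag{2.1}$$

Here $\epsilon>0$, $0<\gamma_2\le2\gamma_1$ and $|\eta|\le1$, so that $L_{at}$ has the Lindblad form$^{(11)}$.

**The Matter.** Each site $r\in\mathbf Z$ carries a copy of the atom, with spin $\sigma_r$ and generator $L_r$. For finite $\Lambda\subset\mathbf Z$, let $\mathcal A_\Lambda$ be the algebra of the atoms in $\Lambda$. Let $\mathcal A_L$ be the union of these algebras, and $\mathcal A$ its norm completion. The finite system contains the atoms in $[-N,N]$.

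**The Radiation.** There are $n$ Bose modes $a_0,\dots,a_{n-1}$, with $n$ fixed. Their frequencies $\varpi_l$ and damping constants $\kappa_l$ are positive, and their generator is

$$L_{rad}=\sum_l\bigl(i\varpi_l[a_l^\star a_l,\cdot\,]+2\kappa_la_l^\star(\cdot)a_l-\kappa_l\{a_l^\star a_l,\cdot\,\}\bigr).\tag{2.2}$$

**The Composite System.** Put $\alpha_l^{(N)}=(2N+1)^{-1/2}a_l$. The interaction is

$$H_{int}=\sum_{r=-N}^N\bigl(\phi_r^{(N)}\sigma_{r,+}+h.c.\bigr),\qquad \phi_r^{(N)}=-i\sum_l\lambda_l\alpha_l^{(N)}e^{2\pi ilr/n},\tag{2.3}$$

with real constants $\lambda_l$. We set $\lambda=\max_l|\lambda_l|$.

We call an initial state $\psi^{(N)}$ *admissible* if its evolutes $\psi_t^{(N)}$ have finite moments and satisfy

$$\frac d{dt}\psi_t^{(N)}(B)=\psi_t^{(N)}(L^{(N)}B),\qquad L^{(N)}=\sum_{r=-N}^NL_r+L_{rad}+i[H_{int},\cdot\,],\tag{2.4}$$

for all polynomials $B$ in the spins and the $a_l,a_l^\star$. The states considered by BS are admissible, by their equation (2.12). So are those in which the radiation is in its vacuum$^{(12)}$. Our estimates use only (2.4) and the fact that $\psi_t^{(N)}$ is a state.

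## III. The Macroscopic Variables and their Classical Dynamics

The macroscopic variables are the $\alpha_l^{(N)}$, together with

$$s_l^{(N)}=\frac1{2N+1}\sum_{r=-N}^N\sigma_{r,-}e^{-2\pi ilr/n},\qquad p_l^{(N)}=\frac1{2N+1}\sum_{r=-N}^N\sigma_{r,z}e^{-2\pi ilr/n}.\tag{3.1}$$

Put $h=n/(2N+1)$, and take $N$ so large that $h\le1$. For $j=0,\dots,n-1$, let $Z_j$ be the set of sites in $[-N,N]$ congruent to $j$ modulo $n$, and define

$$S_j=h\sum_{r\in Z_j}\sigma_r,\qquad m_j=h|Z_j|.\tag{3.2}$$

Then $|m_j-1|\le h$. The sublattice spins $S_j$ are the Fourier transforms of the variables (3.1):

$$S_{j,-}=\sum_ls_l^{(N)}e^{2\pi ilj/n},\qquad S_{j,z}=\sum_lp_l^{(N)}e^{2\pi ilj/n}.\tag{3.3}$$

Correspondingly, we describe a classical phase point $(\alpha,s,p)$ by $\alpha$ and by vectors $\theta_r\in\mathbf R^3$, of period $n$ in $r$. These vectors and the classical field are

$$\theta_{r,-}=\sum_ls_le^{2\pi ilr/n},\qquad \theta_{r,z}=\sum_lp_le^{2\pi ilr/n},\qquad \phi_r=-i\sum_l\lambda_l\alpha_le^{2\pi ilr/n}.\tag{3.4}$$

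In these terms the classical equations of AS, which are equations (3.9) of BS, read

$$\dot\alpha_l=-(i\varpi_l+\kappa_l)\alpha_l+\lambda_ls_l,\tag{3.5}$$

$$\dot\theta_{r,-}=-(i\epsilon+\gamma_1)\theta_{r,-}+i\phi_r\theta_{r,z},\qquad \dot\theta_{r,z}=-\gamma_2(\theta_{r,z}-\eta)-4\,\mathrm{Im}(\bar\phi_r\theta_{r,-}).\tag{3.6}$$

The vector form of (3.6) is

$$\dot\theta_r=b_r(t)\theta_r+c,\qquad b_rv=(2\,\mathrm{Re}\,\phi_r,-2\,\mathrm{Im}\,\phi_r,\epsilon)\times v-\Gamma v,\tag{3.7}$$

where $\Gamma=\mathrm{diag}(\gamma_1,\gamma_1,\gamma_2)$ and $c=(0,0,\gamma_2\eta)$. Thus $b_r+b_r^T=-2\Gamma$, whatever the field.

**Lemma 3.1.** *If $|\theta_r(0)|\le1$ for all $r$, then (3.5) and (3.6) have a unique solution for all $t\ge0$, and $|\theta_r(t)|\le1$.*

**Proof.** The equations are polynomial, and so have a unique local solution. Since $2\gamma_1\ge\gamma_2$ and $2\eta\theta_{r,z}\le1+\theta_{r,z}^2$,

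$$\frac d{dt}|\theta_r|^2=-2\theta_r\cdot\Gamma\theta_r+2\gamma_2\eta\theta_{r,z}\le\gamma_2(1-|\theta_r|^2).$$

Hence $|\theta_r|\le1$. Equation (3.5) is then linear with a bounded source, so the solution cannot blow up. ∎

From now on, a *classical solution* means one of those given by this lemma.

## IV. The Local Dynamics of Pure Phases

A sequence of admissible initial states $\psi^{(N)}$ describes a pure phase if it meets the following conditions.

(A) There is a state $\omega$ on $\mathcal A$ that agrees with $\psi^{(N)}$ on $\mathcal A_{[-N,N]}$ for every $N$.

(B) As $N\to\infty$, the means of $\alpha_l^{(N)},s_l^{(N)},p_l^{(N)}$ converge to limits $\alpha_l,s_l,p_l$, and the dispersions of their Hermitian and anti-Hermitian parts tend to zero.

Section VII compares these conditions with those of BS. Since $|\psi^{(N)}(S_j)|\le m_j\to1$, the limits in (B) are the initial data of a classical solution.

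For any classical solution, the generator of an atom in the field $\phi$ is$^{(13)}$

$$\mathcal L_r(t)=L_r+i[\phi_r(t)\sigma_{r,+}+h.c.,\cdot\,].\tag{4.1}$$

By (2.1) and the Pauli commutation relations,

$$\mathcal L_r(t)\sigma_r=b_r(t)\sigma_r+cI.\tag{4.2}$$

Let $\mathcal T_r(u,t)$, for $0\le u\le t$, be the antichronological exponential of $\mathcal L_r$, that is, the solution of the finite-dimensional equation

$$\partial_t\mathcal T_r(u,t)=\mathcal T_r(u,t)\mathcal L_r(t),\qquad\mathcal T_r(u,u)=\mathrm{id}.\tag{4.3}$$

It is a limit of products of exponentials of Lindblad generators, and so is completely positive and identity preserving. Consequently

$$\mathcal T(u,t)=\bigotimes_{r\in\mathbf Z}\mathcal T_r(u,t)\tag{4.4}$$

is a completely positive contraction of $\mathcal A$ that maps each $\mathcal A_\Lambda$ into itself. It satisfies $\mathcal T(u,v)\mathcal T(v,t)=\mathcal T(u,t)$. On $\mathcal A_L$ its generator is $\mathcal L(t)=\sum_r\mathcal L_r(t)$, and $\partial_u\mathcal T(u,t)=-\mathcal L(u)\mathcal T(u,t)$.

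To compare the quantum and classical motions, we put

$$\tilde\alpha_l=\alpha_l^{(N)}-\alpha_l(t),\quad\tilde s_l=s_l^{(N)}-s_l(t),\quad\tilde\phi_r=\phi_r^{(N)}-\phi_r(t),\quad\Delta_j=S_j-\theta_j(t).$$

We abbreviate $\psi_t^{(N)}$ to $\psi_t$, write $\|X\|_t=\psi_t(X^\star X)^{1/2}$, and define

$$J=\sum_l\|\tilde\alpha_l\|_t^2,\qquad K_j=\psi_t(\Delta_j\cdot\Delta_j),\qquad K=\frac1n\sum_jK_j,\qquad E_t=J+K.\tag{4.5}$$

Part (i) of the following Proposition is the theorem of BS.

**Proposition 4.1.** *(i) Assume (A) and (B), and let $\mathcal T$ be the factorised evolution (4.4) in the field of the classical solution with the initial data given by (B). Then*

$$\lim_{N\to\infty}\psi_t^{(N)}(A)=\omega\bigl(\mathcal T(0,t)A\bigr)\qquad\forall A\in\mathcal A_L,\tag{4.6}$$

*uniformly for $t$ in bounded intervals.*

*(ii) For any admissible state, any classical solution and any $A\in\mathcal A_\Lambda$ with $\Lambda\subset[-N,N]$,*

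$$\bigl|\psi_t(A)-\psi_0(\mathcal T(0,t)A)\bigr|\le4\lambda\sqrt n\,|\Lambda|\,\|A\|\;t\,e^{2\lambda t}\,(E_0+36\gamma_1ht)^{1/2}.\tag{4.7}$$

**Comment.** The error is $O(N^{-1/2})$ whenever $E_0=O(N^{-1})$. The exponent involves only the coupling constant, and not the amplitude of the field.

The Proposition depends on one lemma.

**Lemma 4.2.** *For any admissible state and any classical solution,*

$$E_t\le e^{4\lambda t}(E_0+36\gamma_1ht).\tag{4.8}$$

Both proofs start from the same identity. Let $A_t$ be a self-adjoint element of $\mathcal A_{[-N,N]}$, continuously differentiable in $t$. The field commutes with the spins, so on writing $\phi_r^{(N)}=\phi_r(t)+\tilde\phi_r$ in (2.4) we obtain

$$\frac d{dt}\psi_t(A_t)=\psi_t\bigl((\partial_t+\mathcal L(t))A_t\bigr)+2\,\mathrm{Re}\sum_{r=-N}^N\psi_t\bigl(i[\sigma_{r,+},A_t]\,\tilde\phi_r\bigr).\tag{4.9}$$

We estimate the last term by the Schwarz inequality, $|\psi_t(XY)|\le\|X^\star\|_t\|Y\|_t$, and by Parseval's formula,

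$$\frac1n\sum_{j=0}^{n-1}\|\tilde\phi_j\|_t^2=\sum_l\lambda_l^2\|\tilde\alpha_l\|_t^2\le\lambda^2J.\tag{4.10}$$

**Proof of Prop. 4.1, assuming Lemma 4.2.** For (ii) we may take $A$ self-adjoint. Indeed, we can multiply $A$ by a phase that makes the difference in (4.7) real, and then pass to its Hermitian part.

Fix $t$ and apply (4.9), in the time variable $u$, to $A_u=\mathcal T(u,t)A$. The first term on the right vanishes. Only the sites of $\Lambda$ contribute to the second, and $\|[\sigma_{r,+},A_u]\|\le2\|A\|$. Hence, by (4.10),

$$\Bigl|\frac d{du}\psi_u(A_u)\Bigr|\le4|\Lambda|\,\|A\|\,\lambda\,(nE_u)^{1/2}.$$

Integration over $[0,t]$, together with (4.8), gives (4.7).

For (i), condition (B) and equations (3.3) and (3.4) give $E_0\to0$, while (A) gives $\psi_0(\mathcal T(0,t)A)=\omega(\mathcal T(0,t)A)$ once $\Lambda\subset[-N,N]$. Since $h\to0$, (4.6) follows from (4.7). ∎

**Proof of Lemma 4.2.** *The radiation.* By (2.2), (2.3) and (3.5),

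$$(\partial_t+L^{(N)})\tilde\alpha_l=-(i\varpi_l+\kappa_l)\tilde\alpha_l+\lambda_l\tilde s_l.$$

Leibniz's rule holds for the product $\tilde\alpha_l^\star\tilde\alpha_l$, because $L_{rad}(a_l^\star a_l)=-2\kappa_la_l^\star a_l$. Further, Parseval's formula and the identity $\Delta_{j,+}\Delta_{j,-}+\Delta_{j,-}\Delta_{j,+}=\frac12(\Delta_{j,x}^2+\Delta_{j,y}^2)$ give

$$\sum_l\|\tilde s_l\|_t^2=\frac1n\sum_j\|\Delta_{j,-}\|_t^2\le\frac K2.$$

Therefore

$$\dot J=\sum_l\bigl(-2\kappa_l\|\tilde\alpha_l\|_t^2+2\lambda_l\,\mathrm{Re}\,\psi_t(\tilde\alpha_l^\star\tilde s_l)\bigr)\le\sqrt2\,\lambda\,(JK)^{1/2}.\tag{4.11}$$

*The matter.* Apply (4.9) to $A_t=\Delta_j\cdot\Delta_j=S_j\cdot S_j-2\theta_j\cdot S_j+|\theta_j|^2$. Only the sites of $Z_j$ contribute to the last term, and on all of them $\tilde\phi_r=\tilde\phi_j$. The total raising operator $\sum_{r\in Z_j}\sigma_{r,+}$ commutes with the squared total spin $S_j\cdot S_j$. So only the linear term remains:

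$$\sum_{r\in Z_j}[\sigma_{r,+},\Delta_j\cdot\Delta_j]=4(\theta_{j,z}S_{j,+}-\theta_{j,+}S_{j,z})=4(\theta_{j,z}\Delta_{j,+}-\theta_{j,+}\Delta_{j,z}).\tag{4.12}$$

This is a linear combination of the three self-adjoint components of $\Delta_j$, whose coefficient vector has squared length $8\theta_{j,z}^2+16|\theta_{j,+}|^2\le8$. The last term of (4.9) is thus at most $2(8K_j)^{1/2}\|\tilde\phi_j\|_t$.

For the first term, (3.7) and (4.2) give $(\partial_t+\mathcal L)\Delta_j=b_j\Delta_j+(m_j-1)c$. Now $\mathcal L$ obeys Leibniz's rule on products of observables at different sites. In $\Delta_j\cdot\Delta_j$ the rule fails only for the terms $h^2\sigma_r\cdot\sigma_r=3h^2I$. These are annihilated by $\mathcal L$, whereas the rule would give $h^2(2c\cdot\sigma_r-2\,\mathrm{tr}\,\Gamma)$. As $b_j+b_j^T=-2\Gamma$, it follows that

$$(\partial_t+\mathcal L)(\Delta_j\cdot\Delta_j)=-2\Delta_j\cdot\Gamma\Delta_j+2(m_j-1)\,c\cdot\Delta_j+2h^2\sum_{r\in Z_j}(\mathrm{tr}\,\Gamma-c\cdot\sigma_r).\tag{4.13}$$

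The first operator on the right is non-positive. Since $m_j\le2$ and $\|\Delta_{j,z}\|\le3$, the other two have total norm at most $6\gamma_2h+8(\gamma_1+\gamma_2)h\le36\gamma_1h$. Averaging over $j$ and using (4.10), we obtain

$$\dot K\le4\sqrt2\,\lambda\,(JK)^{1/2}+36\gamma_1h.\tag{4.14}$$

Finally, add (4.11) and (4.14). Since $2(JK)^{1/2}\le E_t$ and $5/\sqrt2<4$, we have $\dot E_t\le4\lambda E_t+36\gamma_1h$, which integrates to (4.8). ∎

## V. Asymptotic Form of the State

This Section and the next recover the remaining results of BS, by condensed versions of their arguments.

Let $\omega_t=\omega\circ\mathcal T(0,t)$ be the limiting state in (4.6). By Lemma 3.1, there is a product state $\hat\omega_t$ on $\mathcal A$ with $\hat\omega_t(\sigma_r)=\theta_r(t)$ for all $r$. It has spatial period $n$, and (3.4) expresses it in terms of $s(t)$ and $p(t)$.

**Proposition 5.1.** *Let $\gamma=\min(\gamma_1,\gamma_2)$, and let $A=\prod_{r\in\Lambda}\sigma_{r,u_r}$ with $u_r\in\{x,y,z\}$. Then*

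$$|\omega_t(A)-\hat\omega_t(A)|\le2|\Lambda|e^{-\gamma t}.\tag{5.1}$$

*Consequently $\omega_t(A)-\hat\omega_t(A)\to0$ as $t\to\infty$, for every $A\in\mathcal A$.*

**Proof.** By (3.7), (4.2) and (4.3), the vectors $\mathcal T_r(0,t)\sigma_r$ and $\theta_r(t)I$ satisfy the same inhomogeneous linear equation. Hence

$$\mathcal T_r(0,t)\sigma_r-\theta_r(t)I=g_r(t)\bigl(\sigma_r-\theta_r(0)I\bigr),$$

where the real matrix $g_r$ solves $\dot g_r=b_rg_r$ with $g_r(0)=1$. Since $b_r+b_r^T\le-2\gamma$, we have $\|g_r(t)\|\le e^{-\gamma t}$. Each component of the above difference therefore has norm at most $2e^{-\gamma t}$.

Now replace the factors of $\mathcal T(0,t)A$, one at a time, by the numbers $\theta_{r,u_r}(t)$. All the factors have norm at most one, so this gives (5.1). The last assertion holds because the monomials span $\mathcal A_L$, which is dense in $\mathcal A$. ∎

**Comment.** At the fixed point $\alpha=s=0$, $p_l=\eta\delta_{l0}$ of the normal phase, $\hat\omega_t$ is stationary and translationally invariant. On a periodic orbit of the coherent phase, it is periodic in both space and time.

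## VI. The Entropy Principle

Let $\mathsf S_\Lambda(\psi)$ be the von Neumann entropy of the restriction of a state $\psi$ to $\mathcal A_\Lambda$. This entropy is subadditive, and for spatially periodic $\psi$ the density $\lim_N\mathsf S_{[-N,N]}(\psi)/(2N+1)$ exists$^{(14)}$.

**Proposition 6.1.** *The state $\hat\omega_t$ maximises the entropy density among the states $\psi$ of spatial period $n$ for which $\psi(s_l^{(N)})\to s_l(t)$ and $\psi(p_l^{(N)})\to p_l(t)$ for all $l$, as $N\to\infty$.*

**Proof.** For a state of period $n$, we have $\psi(S_j)=m_j\psi(\sigma_j)$. By (3.3) and (3.4), the constraints thus say precisely that $\psi(\sigma_r)=\theta_r(t)$ for all $r$. In other words, $\psi$ agrees with $\hat\omega_t$ on each single atom. Hence $\hat\omega_t$ satisfies the constraints, and

$$\mathsf S_\Lambda(\psi)\le\sum_{r\in\Lambda}\mathsf S_{\{r\}}(\psi)=\sum_{r\in\Lambda}\mathsf S_{\{r\}}(\hat\omega_t)=\mathsf S_\Lambda(\hat\omega_t).$$

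Division by $|\Lambda|$ and passage to the limit complete the proof. ∎

## VII. The Pure Phase Condition

The conditions (P1–3) of BS consist of (A), with $\omega$ primary, and of (B) without its requirement on the dispersions of $s^{(N)}$ and $p^{(N)}$. That requirement is nevertheless used in the proof of their Lemma 4.1, where the mean square deviations of all the macroscopic variables are taken to vanish. The next Proposition shows that it is automatic for periodic states, and that it cannot be omitted in general.

We use the standard cluster criterion$^{(15)}$. A state $\omega$ on $\mathcal A$ is primary if and only if, for every $A\in\mathcal A_L$ and $\delta>0$, there is a finite $\Lambda$ such that $|\omega(AB)-\omega(A)\omega(B)|\le\delta\|B\|$ for all local $B$ supported outside $\Lambda$.

**Proposition 7.1.** *(i) If $\omega$ is spatially periodic, with any period, then (P1–3) imply (A) and (B).*

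*(ii) If $\lambda_0\ne0$, there are admissible initial states, containing no photons, that satisfy (P1–3) and violate (4.6).*

**Proof.** (i) By the criterion and the periodicity, the covariances of the components of $\sigma_r$ and $\sigma_{r'}$ tend to zero as $|r-r'|\to\infty$, uniformly in $r$. The dispersions of $s_l^{(N)}$ and $p_l^{(N)}$ are bounded by a constant times the average of their moduli over $r,r'\in[-N,N]$. They therefore tend to zero.

(ii) Put $N_0=0$, and for $k\ge1$ put $N_k=k!$ and $B_k=\{r:N_{k-1}<|r|\le N_k\}$. Give the block $B_k$ the equal mixture of the two states in which its spins all have $\sigma_x=1$ or all have $\sigma_x=-1$. Give the atom at the origin the state with $\sigma_z=1$. The product $\omega$ of these states is primary, by the criterion. Let $\psi^{(N)}$ be the product of its restriction to $[-N,N]$ with the photon vacuum.

Since $\omega(\sigma_r)=0$ for $r\ne0$, the conditions (P1–3) hold with $\alpha=s=p=0$. The field of the corresponding classical solution vanishes for all $t$. Thus (4.6) would give $\psi_t^{(N)}(\sigma_{0,z})\to\xi_z^0(t)$, where $\xi^0$ solves (3.6) in zero field with $\xi^0(0)=(0,0,1)$.

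Now take $N=N_k$. Splitting the mixture on $B_k$ gives $\psi^{(N)}=\frac12(\psi^++\psi^-)$. The fraction of the atoms lying outside $B_k$ tends to zero. So, for $\psi^\pm$, we have $E_0\to0$ relative to the classical solution with $\alpha(0)=0$ and $\theta_r(0)=(\pm1,0,0)$.

Let $\phi^\pm$ be the field of that solution at the origin, and let $\xi^\pm$ solve (3.6) in this field with $\xi^\pm(0)=(0,0,1)$. By (4.7) and (4.2),

$$\psi_t^{(N_k)}(\sigma_{0,z})\to\tfrac12\bigl(\xi_z^+(t)+\xi_z^-(t)\bigr).$$

Here $s_l(0)=\pm\frac12\delta_{l0}$, so (3.5) and (3.6) give, in succession,

$$\phi^\pm=\mp\tfrac i2\lambda_0^2t+O(t^2),\qquad\xi_-^\pm=\pm\tfrac14\lambda_0^2t^2+O(t^3),\qquad\xi_z^\pm-\xi_z^0=-\tfrac18\lambda_0^4t^4+O(t^5).$$

The last correction has the same sign in both cases. Hence (4.6) fails for all sufficiently small $t>0$. ∎

## VIII. Concluding Remarks

The derivation of the local dynamics comes down to three steps.

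(1) The identity (4.9) separates the action of the classical field from that of its fluctuation.

(2) Applied to $\Delta_j\cdot\Delta_j$, and combined with the linear equation for the modes, it bounds the fluctuation. Conservation of the total spin reduces the whole effect of the fluctuating field on this observable to the linear expression (4.12).

(3) Applied to $\mathcal T(u,t)A$, it bounds the error in a local observable by that same fluctuation.

The limit theorem and photon number bound of AS, the compactness argument of BS and the cubic estimates of CL are thereby all avoided. Lemma 4.2 itself shows that a pure phase remains concentrated on its classical trajectory at every finite time, whether that trajectory is stationary, periodic or chaotic.

## References

$^{(1)}$ K. Hepp and E. H. Lieb: Helv. Phys. Acta **46**, 573, 1973.

$^{(2)}$ R. H. Dicke: Phys. Rev. **93**, 99, 1954. The conservation of the total spin under a collective coupling goes back to this paper.

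$^{(3)}$ G. Alli and G. L. Sewell: J. Math. Phys. **36**, 5598, 1995.

$^{(4)}$ F. Bagarello and G. L. Sewell: J. Math. Phys. **39**, 2730, 1998; arXiv:0904.0205.

$^{(5)}$ T. Mori: "Exactness of the mean-field dynamics in optical cavity systems", arXiv:1212.6726.

$^{(6)}$ F. Carollo and I. Lesanovsky: Phys. Rev. Lett. **126**, 230601, 2021; arXiv:2009.13932.

$^{(7)}$ P. Pickl: Lett. Math. Phys. **97**, 151, 2011.

$^{(8)}$ E. Fiorelli, M. Müller, I. Lesanovsky and F. Carollo: "Mean-field dynamics of open quantum systems with collective operator-valued rates: validity and application", arXiv:2302.04155.

$^{(9)}$ F. Carollo and I. Lesanovsky: "Applicability of mean-field theory for time-dependent open quantum systems with infinite-range interactions", arXiv:2403.17163.

$^{(10)}$ D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein: Phys. Rep. **123**, 1, 1985.

$^{(11)}$ G. Lindblad: Commun. Math. Phys. **48**, 119, 1976. The jump operators are $\sigma_\pm$, with rates $\frac12\gamma_2(1\pm\eta)$, and $\sigma_z$, with rate $\frac14(2\gamma_1-\gamma_2)$.

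$^{(12)}$ This is needed only for Prop. 7.1(ii). Let $\mathcal N$ count the photons and the excited atoms. Expand the evolved density matrix in powers of the bounded pumping term $P\rho=\frac12\gamma_2(1+\eta)\sum_r\sigma_{r,+}\rho\,\sigma_{r,-}$. The rest of the generator does not raise $\mathcal N$, and generates trace norm contractions on each finite-dimensional space of matrices supported in $\{\mathcal N\le k\}$. For an initial state without photons, the $k$th term of the expansion is thus supported in $\{\mathcal N\le2N+1+k\}$ and has trace norm at most $(\|P\|t)^k/k!$. All moments are therefore finite, and termwise differentiation gives (2.4).

$^{(13)}$ A factor $i$ multiplying $\phi$ is missing from equations (4.4) and (4.9) of BS. Their equations (4.14), (4.15), (5.2) and (5.3) agree with our (4.1).

$^{(14)}$ D. Ruelle: "Statistical Mechanics", W. A. Benjamin, New York, 1969.

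$^{(15)}$ R. T. Powers: Ann. Math. **86**, 138, 1967; O. Bratteli and D. W. Robinson: "Operator Algebras and Quantum Statistical Mechanics 1", Springer, New York, 1979, Theorem 2.6.10.
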